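\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\br}{\mathbf r}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\mon}{T^{\rm mon}}
\newcommand{\alt}{T^{\rm alt}}

\begin{document}

\title[Sharp invariance principles for multitype L\'evy trees]{Height processes and sharp invariance principles for multitype L\'evy trees}
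\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angtuncio Hern\'andez and Clancy gave sufficient conditions for multitype Bienaym\'e-Galton-Watson trees, conditioned on a large single-type component at the root, to converge to a multitype L\'evy tree. Assuming that the coding walks converge, we find a necessary and sufficient condition, and we strengthen the conclusion to uniform convergence of the height process together with the type counts. The convergence holds for excursion measures, so it also covers conditioning on the total mass or on the height. No irreducibility is needed, and supercritical limits are allowed. Under a local limit theorem for the walks, we can condition on the exact number of vertices of every type. We also determine the range of scalings in which the condition can be checked one type at a time.
\end{abstract}

\maketitle

\section{Introduction}

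This paper studies multitype Bienaym\'e-Galton-Watson (MBGW) trees whose types interact so weakly that they remain visible in the scaling limit.

For one type, the theory goes back to Aldous \cite{Ald93}, and Duquesne and Le Gall \cite{DLG02} treated offspring laws that vary with $n$. Duquesne \cite{Duq03} conditioned on the exact size in the stable case. Duquesne and Winkel \cite{DW26} recently obtained a single-type invariance principle in weaker topologies, which holds in the Gromov-Hausdorff-Prohorov (GHP) sense exactly when the heights are tight. For several types and a \emph{fixed} irreducible critical offspring law, the types mix and the limit is a Brownian or stable tree \cite{Mie08,dR17,Ber18,HS21}. Addario-Berry, Beltran, Stufler and Th\'evenin \cite{ABST25} proved this under exact conditionings on the type counts, assuming exponential moments.

The closest work to ours is that of Angtuncio Hern\'andez and Clancy \cite{AC25}. They let the offspring law vary with $n$ and build a \emph{multitype L\'evy tree} by gluing single-type L\'evy trees. Their main theorem is GHP convergence to this tree when the single-type component of the root is conditioned to be large. It assumes convergence of the coding walks, regularity of the diagonal limits, strictly increasing off-diagonal limits, (sub)criticality, and an extinction estimate for the whole multitype process. Their method avoids a height process for the whole tree. (Clancy \cite{Cla21} studies a separate height process for each type, in forests with immigration.)

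Our results can be summarized as follows. Distances are divided by $a_n$, and a vertex of type $j$ has mass $1/b_n^j$.

\begin{thm}[Informal statement of the results in Section \ref{ss:main}]
Suppose that the coding walks converge to a (sub)critical limit whose diagonal coordinates have infinite variation. The following are equivalent.
\begin{enumerate}
\item The conditioned trees of \cite{AC25} are Gromov-Hausdorff tight for every root type.
\item For every root type, the rescaled law of the height process and the type counts converges to a $\sigma$-finite excursion measure.
\item Each type satisfies the single-type height condition of \cite{DLG02}, and lines of descent that change type at every step satisfy the same condition.
\end{enumerate}
The second half of (3) is automatic if $\log\max_j b_n^j=o(a_n\log a_n)$, and $o$ cannot be replaced by $O$. If the walks also obey a local limit theorem and all types are accessible from the root, then the tree conditioned to have exactly $N_n^j\sim m_jb_n^j$ vertices of each type $j$ converges, for every $m\in(0,\infty)^d$.
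\end{thm}

\subsection{Outline of proof technique}
We do not glue, and we use no earlier limit theorem for trees. Tightness rests on one estimate: a depth-first exploration is unlikely to climb a macroscopic distance while visiting little mass. A large oscillation of the height process creates order $a_n$ vertices at which such a climb starts, so a first moment bound controls the modulus of continuity. This bound survives conditioning on the exact size.

The limit is identified through the heights of finitely many sampled vertices. That idea is due to Aldous \cite{Ald93}. Our computation is a many-to-few formula in the spirit of \cite{HR17,FRS23}, and its outcome is a multitype version of the Poissonian marginals in \cite[Chapter 3]{DLG02}. For exact sizes we use Good's inversion formula \cite{Goo60,Ges87}, which also yields the total progeny formula of Chaumont and Liu \cite{CL16}.

\section{Main Results}

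\subsection{Trees, walks and assumptions}
For $n\ge1$ and $i\in[d]=\{1,\dots,d\}$, let $\xi^i_n=(\xi_n^{i,j})_{j}$ be a random vector in $\Z_+^d$ with generating function $f_{n,i}$. Under $\PR_i$, $T$ is a plane tree with a root of type $i$. Each vertex of type $k$ independently has offspring distributed as $\xi_n^k$, placed in uniformly random order. The order is irrelevant for metric statements. Under $\PR_\br$, $\br\in\Z_+^d$, we have a forest with $r_j$ roots of type $j$. We write $S=(S^j)_j$ for the numbers of vertices of each type, $|u|$ for the height of a vertex $u$, and $T_u$ for the subtree rooted at $u$.

Let $X_n^i=(X_n^{i,j})_j$, $i\in[d]$, be independent random walks with steps $\xi^i_n-e_i$. We keep the labels of \cite{AC25} for the assumptions. The first is in force throughout.

\medskip\noindent\textbf{A.1} There are $a_n\to\infty$ and $b_n^j$ with $\beta_n^j:=b_n^j/a_n\to\infty$ such that, for each $i$, the process $\big(X_n^{i,j}(\lfloor b_n^it\rfloor)/\beta_n^j\big)_{j\in[d]}$ converges in law in the Skorohod space to a L\'evy process $\bX^i=(\bX^{i,j})_j$.

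\medskip
Define $\Psi=(\Psi_i)_i$ by $\E e^{-\langle x,\bX^i(t)\rangle}=e^{t\Psi_i(x)}$ for $x\in\R_+^d$, and put $\psi_i(y)=\Psi_i(ye_i)$. Each $\Psi_i$ is convex, and non-increasing in $x_j$ for $j\ne i$. We call the limit \emph{(sub)critical} if the matrix $\mathsf m=(\E\bX^{i,j}(1))_{i,j}$ is finite and has no eigenvalue with positive real part.

We usually drop the index $n$, and all estimates are for $n$ large. Quotients such as $x/\beta$ are taken coordinatewise. For vectors, $|x|$ is the $\ell^1$ norm and $w^\br=\prod_jw_j^{r_j}$. We set $\one=(1,\dots,1)$ and $b_*=\min_jb^j$, so that $a/b_*\to0$.

Let $\mon$ be the component of the root after deleting all edges between different types. Let $\alt$ be the component of the root after deleting all edges between equal types. Consider the condition
\begin{equation}\label{eq:ht}
\limsup_{n\to\infty}\beta_n^i\,\PR_i\big(\hgt(T')\ge\delta a_n\big)<\infty\qquad\text{for all }i\in[d],\ \delta>0.
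\end{equation}
We call it \textbf{A.5} when $T'=\mon$, \textbf{A.6} when $T'=T$, and \textbf{A.7} when $T'=\alt$. By the branching property, A.5 and A.6 are equivalent to the extinction conditions with these names in \cite{AC25}, and A.5 is the condition of \cite[Theorem 2.3.1]{DLG02} for each type.

We do not assume A.2--A.4 of \cite{AC25}. Of these, A.2 and A.3 are regularity conditions on $\Psi$, and the part that we need follows from A.6. The real restriction is A.4, which asks that the limit be (sub)critical and that \emph{every} $\bX^{i,j}$, $i\neq j$, be strictly increasing.

For exact conditioning only, we use a local limit theorem.

\medskip\noindent\textbf{A.8} For each $t>0$ there is a bounded uniformly continuous function $p_t$ with
\[
\sup_{y\in\Z^d}\Big|\beta^1\cdots\beta^d\,\PR\Big(\sum_kX^k(\lfloor tb^k\rfloor)=y\Big)-p_t(y/\beta)\Big|\longrightarrow0 .
\]
Necessarily $p_t$ is the density of $\sum_k\bX^k(t)$.

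\subsection{The multitype height process}
Give each vertex of type $j$ the \emph{weight} $1/b^j$, and let $\sigma\in(0,\infty]$ be the total weight of $T$. If $T$ is finite, list its vertices $v_1,\dots,v_p$ in depth-first order, and let $t_k$ be the weight of $\{v_1,\dots,v_k\}$, with $t_0=0$. Set $|v_{p+1}|=0$. Define $H$ by $H(t_{k-1})=|v_k|/a$ for $1\le k\le p+1$, by linear interpolation in between, and by $H=0$ after $t_p=\sigma$. Let $\Lambda^j(t)$ be the time spent before $t$ in the intervals $[t_{k-1},t_k]$ for which $v_k$ has type $j$. We code $T$ by $\omega(T)=(H,\Lambda)$.

This path lies in the set $\cE$ of continuous $(H,\Lambda):\R_+\to\R_+\times\R_+^d$ with the following properties: each $\Lambda^j$ is non-decreasing, $\sum_j\Lambda^j(t)=t\wedge\sigma$ for some $\sigma<\infty$, and $H$ vanishes at $0$ and on $[\sigma,\infty)$. With the uniform norm, $\cE$ is Polish. We write $0$ for the path with $\sigma=0$, and $\osc(H,\eta)=\sup_{|s-t|\le\eta}|H(s)-H(t)|$.

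For $\omega\in\cE$, let $\mathcal T(\omega)$ be the rooted compact real tree coded by $H$ (see \cite{LG05}), equipped with the images of the $d$ measures $d\Lambda^j$. The \emph{rescaled tree} is $T$ with its graph distance divided by $a$ and with the counting measure of type $j$ divided by $b^j$, for each $j$. GHP convergence always refers to all $d$ measures.

\subsection{Sampling functionals}
For $\bj\in[d]^k$ and a bounded continuous $F$ on $\R_+^k$, put
\[
I_{F,\bj}(\omega)=\int_{s_1<\dots<s_k}F\big(H(s_1),\dots,H(s_k)\big)\,d\Lambda^{j_1}(s_1)\cdots d\Lambda^{j_k}(s_k).
\]
This is continuous on $\cE$ and bounded by $\|F\|_\infty\sigma^k$.

A \emph{shape} is a plane tree with $k$ leaves in which no vertex has exactly one child. Write $v1,\dots,vp_v$ for the children of $v$. Give each vertex an entrance type $\iota_v$, an exit type $o_v$ and a length $\ell_v\ge0$. We require that the root has entrance type $i$ and that the $l$th leaf has exit type $j_l$. Let $h_l$ be the sum of the lengths from the root to the $l$th leaf, both included. With $D\Psi=(\partial_j\Psi_i)_{i,j}$, $x\in(0,\infty)^d$ and $F$ of compact support, set
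\begin{equation}\label{eq:A}
\cA^i_{F,\bj}(x)=\sum_{\text{shapes},\,\iota,\,o}\ \prod_{v:\,p_v\ge2}\frac{(-1)^{p_v}}{p_v!}\partial_{\iota_{v1}}\cdots\partial_{\iota_{vp_v}}\Psi_{o_v}(x)\int F(h_1,\dots,h_k)\prod_v\big(e^{-\ell_vD\Psi(x)}\big)_{\iota_vo_v}\,d\ell_v .
\end{equation}

\subsection{Statement of the results}\label{ss:main}
Put $\nu_n^i=\beta_n^i\,\PR_i(\omega(T)\in\cdot\,,\ T\text{ finite})$.

\begin{thm}[Convergence of excursion measures]\label{thm:main}
Assume A.1 and A.6. For each $i$ there is a $\sigma$-finite measure $\bM^i$ on $\cE\setminus\{0\}$ such that
\[
\nu_n^i[g]\longrightarrow\bM^i[g]
\]
for every bounded continuous $g$ that vanishes near $0$ and for large $\sigma$. If the limit is (sub)critical, then $g$ need not vanish for large $\sigma$, and $\beta^i\,\PR_i(T\text{ is infinite})\to0$.

For $\lambda>0$ the equation $\Psi(x)=\lambda\one$ has a unique solution $\Phi(\lambda)$ in $\R_+^d$. The measure $\bM^i$ is the only one that integrates $1-e^{-\sigma}$ and satisfies
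\begin{equation}\label{eq:char}
\bM^i\big[e^{-\lambda\sigma}I_{F,\bj}\big]=\cA^i_{F,\bj}(\Phi(\lambda))\qquad\text{for all }\lambda>0,\ k\ge2,\ \bj\in[d]^k,\ F\in C_c(\R_+^k).
\end{equation}
\end{thm}

Let $\bN^i$ be the excursion measure of $\bX^{i,i}$ above its infimum, and $\zeta$ the duration of an excursion.

\begin{cor}[Conditioned trees]\label{cor:cond}
Assume A.1, A.6 and that the limit is (sub)critical. Under either of the following conditionings of $\PR_i$, the path $\omega(T)$ converges in law in $\cE$, and the rescaled tree converges in law in the GHP topology to the tree coded by the limit.
\begin{enumerate}
\item[(a)] $\omega(T)\in A$, where $A$ is Borel, $0\notin\overline A$, $\bM^i(\partial A)=0$ and $\bM^i(A)>0$. The limit is $\bM^i(\,\cdot\mid A)$.
\item[(b)] $\#\mon\ge\lfloor rb^i\rfloor$, where $r>0$ and $\bN^i(\zeta=r)=0$.
\end{enumerate}
\end{cor}

Part (a) covers conditioning on the total weight, on the height, or on the number of vertices of one type exceeding a level. Part (b) contains the main theorem of \cite{AC25}. Under the hypotheses of that paper, our limit is therefore their multitype L\'evy tree.

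Call a sequence of random metric spaces \emph{tight} if, for each $\delta>0$, the maximal sizes of their $\delta$-separated subsets form a tight sequence. Gromov-Hausdorff convergence in law implies this.

\begin{thm}[Necessity]\label{thm:nec}
Assume A.1 and that each $\bX^{i,i}$ has infinite variation. Suppose that for each $i$ there is an $r>0$ such that the rescaled trees under $\PR_i(\,\cdot\mid\#\mon\ge\lfloor rb^i\rfloor)$ are tight. Then A.6 holds.
\end{thm}

\begin{thm}[Reduction to single types]\label{thm:crit}
Assume A.1.
\begin{enumerate}
\item[(a)] A.6 holds if and only if A.5 and A.7 hold.
\item[(b)] If $\log\max_jb_n^j=o(a_n\log a_n)$, then A.7 holds. Hence A.6 is then equivalent to A.5.
\item[(c)] For every $c>0$ there is a critical two-type example with $\log b_n^j\sim c\,a_n\log a_n$ that satisfies A.1--A.5 of \cite{AC25} and whose conditioned trees are not tight.
\end{enumerate}
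\end{thm}

Say that $j$ is \emph{accessible} from $i$ if there is a path from $i$ to $j$ in the graph with an edge $k\to l$ whenever $k\neq l$ and $\bX^{k,l}\not\equiv0$.

\begin{thm}[Exact numbers of vertices]\label{thm:exact}
Assume A.1, A.6 and A.8. Let $N_n\in\Z_+^d$ satisfy $N_n/b_n\to m\in(0,\infty)^d$. Then
\[
b^1\cdots b^d\,\beta^i\,\PR_i\big(\omega(T)\in\cdot\,,\ S=N_n\big)
\]
converges weakly to a finite measure $\bM^{i,m}$ that depends only on $\Psi$, $i$ and $m$. It is weakly continuous in $m$, and $\int\bM^{i,m}\,dm$ is the restriction of $\bM^i$ to $\{\Lambda(\infty)\in(0,\infty)^d\}$.

If every type is accessible from $i$, then $\bM^{i,m}(\cE)>0$ for every $m$. In that case, under $\PR_i(\,\cdot\mid S=N_n)$, the path $\omega(T)$ converges in law in $\cE$ and the rescaled tree converges in law in the GHP topology.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:exact} need no criticality, but they concern finite trees. Infinite trees are described through their balls. Let $T^{[\varrho]}$ consist of the first $\lfloor\varrho a\rfloor$ generations of $T$.

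\begin{thm}[Supercritical trees]\label{thm:cut}
Assume A.1, A.6 and that $\mathsf m$ is finite. For each $i$ and $\varrho>0$ there is a measure $\bM^i_\varrho$ on $\cE\setminus\{0\}$ such that $\beta^i\,\E_i[g(\omega(T^{[\varrho]}))]\to\bM^i_\varrho[g]$ for every bounded continuous $g$ that vanishes near $0$.
\end{thm}

\subsection{Discussion, Overview and Applications}

\subsubsection{Relation to Grey's condition}
Chaumont and Marolleau \cite{CM20} studied the inverse of $\Psi$. In \cite{CM23} they showed, for irreducible multitype continuous-state branching processes without compound Poisson interactions, that extinction in finite time depends only on the diagonal exponents $\psi_i$. Theorem \ref{thm:crit} is a discrete counterpart that is uniform in $n$. Part (c) shows that the diagonals alone do not always decide in the discrete setting.

\subsubsection{An application to Poisson offspring}
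Let the $\xi_n^{i,j}$ be independent Poisson variables with means $\delta_{ij}+\alpha_{ij}/\sqrt n$, where $\alpha_{ij}\ge0$ for $i\ne j$ and the $\alpha_{ii}$ are arbitrary. A.1 holds with $a_n=\sqrt n$, $b_n^j=n$ and $\Psi_i(x)=x_i^2/2-\sum_j\alpha_{ij}x_j$. By concavity, $\PR_i(\hgt(\mon)\ge k)$ is at most $(1+|\alpha_{ii}|/\sqrt n)^k$ times the same probability for Poisson$(1)$ offspring, which is $O(1/k)$. So A.5 holds, and A.6 follows from Theorem \ref{thm:crit}. The sum in A.8 has independent shifted Poisson coordinates, so A.8 holds too. Thus, if all types are accessible from the root, the tree with exactly $\lfloor m_jn\rfloor$ vertices of each type $j$ converges.

\subsubsection{What is not proved}
Theorem \ref{thm:exact} fixes the whole vector $S$, with every $m_j>0$. We do not treat conditioning on the exact value of a single linear combination of the $S^j$. Some arithmetic hypothesis is needed in that theorem, since $\{S=N_n\}$ may be empty, but we do not claim that A.8 is the weakest one. We also do not study weaker topologies when A.6 fails.

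\subsubsection{Overview of the article}
Section \ref{s:gf} collects facts on generating functions, and Section \ref{s:tight} proves tightness. Section \ref{s:conv} proves Theorem \ref{thm:main}, Corollary \ref{cor:cond} and Theorem \ref{thm:cut}. Section \ref{s:height} proves Theorems \ref{thm:nec} and \ref{thm:crit}, and Section \ref{s:exact} proves Theorem \ref{thm:exact}.

\section{Generating Functions}\label{s:gf}

For $0\le x\le\beta$, set
\begin{equation}\label{eq:Psin}
\Psi_{n,i}(x)=b^i\big[f_i(\one-x/\beta)-1+x_i/\beta^i\big].
\end{equation}
The next lemma is classical for $d=1$; see \cite{Gri74,DLG02}.

\begin{lem}\label{lem:Psi}
\textup{(a)} For all $\kappa,t>0$, the expectation of $\exp\big(\kappa\max_{k\le tb^i}X^{i,i}(k)^-/\beta^i\big)$ is bounded in $n$.

\textup{(b)} $\Psi_{n,i}\to\Psi_i$ locally uniformly on $\R_+^d$. All partial derivatives converge locally uniformly on $(0,\infty)^d$.
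\end{lem}

\begin{proof}
(a) By A.1, there is an $s>0$ such that $X^{i,i}$ reaches $-\lceil\beta^i\rceil$ within $sb^i$ steps with probability at most $e^{-4\kappa}$. Downward steps have size one. By the strong Markov property, the walk reaches $-k\lceil\beta^i\rceil$ within this time with probability at most $e^{-4\kappa k}$. This settles $t=s$. A longer time interval splits into boundedly many such intervals with independent increments.

(b) The other coordinates of $X^i$ are non-negative. So A.1 and (a) give
\[
\big[e^{x_i/\beta^i}f_i(e^{-x/\beta})\big]^{\lfloor b^i\rfloor}\to e^{\Psi_i(x)}
\]
locally uniformly. Hence $b^i[f_i(e^{-x/\beta})-e^{-x_i/\beta^i}]\to\Psi_i(x)$, and the substitution $e^{-x/\beta}=\one-x'/\beta$ gives the first claim. The function $\Psi_{n,i}$ and each of its derivatives is convex or concave in each variable, and $\Psi_i$ is smooth on $(0,\infty)^d$. So the derivatives converge pointwise, by induction on their order. They are monotone in each variable, so the convergence is locally uniform.
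\end{proof}

For $y\in[0,\infty]$, define
\[
\phi_{ij}(y)=\beta^i\Big(1-\E\big[(1-y/\beta^j)_+^{\xi^{i,j}}\big]\Big),
\]
with $0^0=1$. These maps are non-decreasing and concave, and they vanish at $0$. By the branching property, for $k\geq1$,
\begin{equation}\label{eq:line}
\beta^{i_0}\,\PR_{i_0}(\text{some line of descent from the root has types }i_0,\dots,i_k)=\phi_{i_0i_1}\circ\dots\circ\phi_{i_{k-1}i_k}(\infty).
\end{equation}
For $y\le\beta^j$ we have $\phi_{ij}(y)=\delta_{ij}y-\Psi_{n,i}(ye_j)/a$. Taking $y=1$ and using concavity, we find a constant $C_0$ with
\begin{equation}\label{eq:phi}
\phi_{ij}(y)\le(\delta_{ij}+C_0/a)\,y\qquad\text{for all }y\ge1.
\end{equation}
A union bound over the types of the children gives
\begin{equation}\label{eq:union}
\beta^i\big(1-f_i(\one-x/\beta)\big)\le\sum_j\phi_{ij}(x_j).
\end{equation}
Finally, put $\Phi_{n,i}(\lambda)=\beta^i\,\E_i[1-e^{-\lambda\sigma}]$.

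\begin{lem}\label{lem:Phi}
Assume A.6.
\begin{enumerate}
\item[(a)] $\psi_i(y)/y\to\infty$ and $\Psi_i(y\one)/y\to\infty$ as $y\to\infty$. In particular, $\bX^{i,i}$ has infinite variation.
\item[(b)] For $\lambda>0$, $\Phi_n(\lambda)$ converges to the unique solution $\Phi(\lambda)\in\R_+^d$ of $\Psi(x)=\lambda\one$. Each $\Phi_i(\lambda)$ is positive and tends to infinity with $\lambda$.
\item[(c)] If the limit is (sub)critical, then $\Phi(0+)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ratio $\psi_i(y)/y$ is non-decreasing. Suppose that it is bounded by some $D\ge0$, and fix $y$. By concavity, $\phi_{ii}(x)\ge(1-(D+1)/a)x$ on $[0,y]$ for large $n$. Then \eqref{eq:line} gives $\liminf_n\beta^i\,\PR_i(\hgt(T)\ge a)\ge ye^{-D-1}$. As $y$ is arbitrary, this contradicts A.6. Next, \eqref{eq:phi} and \eqref{eq:union} give $\Psi_i(y\one)\ge\psi_i(y)-dC_0y$ for $y\ge1$.

(b) Let $\cG_i(x)=\beta^i\big(1-e^{-\lambda/b^i}f_i(\one-x/\beta)\big)$. The map $\cG$ is monotone, and locally uniformly
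\begin{equation}\label{eq:G}
\cG(x)=x+\big(\lambda\one-\Psi(x)+o(1)\big)/a .
\end{equation}
If $\sigma_k$ is the weight of the first $k$ generations, then $\cG^{\circ k}(0)_i=\beta^i\,\E_i[1-e^{-\lambda\sigma_k}]$. So $\cG^{\circ k}(0)$ increases to $\Phi_n(\lambda)$, which is a fixed point of $\cG$. By (a) there is a $y$ with $\cG(y\one)\le y\one$ for large $n$, and then $\Phi_n(\lambda)\le y\one$. By \eqref{eq:G}, every limit point solves $\Psi(x)=\lambda\one$.

Any solution satisfies $\lambda\le\psi_i(x_i)$, which proves the last sentence of (b). If $x\neq x'$ are two solutions, we may assume that $t=\min_jx'_j/x_j<1$. At an index $i$ attaining this minimum, $\lambda=\Psi_i(x')\le\Psi_i(tx)\le t\Psi_i(x)=t\lambda$, a contradiction.

(c) The vector $x=\Phi(0+)$ solves $\Psi(x)=0$, so Jensen's inequality gives $(\mathsf mx)_i\ge0$. The inequality is strict if $x_i>0$, because $\langle x,\bX^i\rangle$ then has infinite variation and is not deterministic. Hence $\mathsf mx\ge\eps x$ for some $\eps>0$. The matrix $e^{t\mathsf m}$ is non-negative, so $e^{t\mathsf m}x\ge e^{\eps t}x$. (Sub)criticality forces $x=0$.
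\end{proof}

\section{Tightness of the Height Process}\label{s:tight}

We assume A.6 in this section and the next. For an integer $h$, let $\tau_h=\tau_h(T)$ be the weight of the vertices that strictly precede the first vertex of height $h$ in depth-first order. Set $\tau_h=\infty$ if there is no vertex of height $h$.

\begin{lem}\label{lem:key}
For all $i$ and $\eps>0$, \ $\displaystyle\lim_{\eta\downarrow0}\limsup_{n\to\infty}\beta^i\,\PR_i\big(\tau_{\lceil\eps a\rceil}\le\eta\big)=0$.
\end{lem}

\begin{proof}
Fix a large $y$. By Lemma \ref{lem:Phi}(b), choose $\lambda$ such that $\Phi_n(\lambda)\ge y\one$ for large $n$. Put
\[
w_j(h)=\E_j[e^{-\lambda\tau_h}],\qquad z_j(h)=\E_j[e^{-\lambda\sigma};\hgt(T)<h]\le1-y/\beta^j .
\]
Order the children of the root by independent uniform labels in $[0,1]$. Consider the first child whose subtree has height at least $h$, and let $t$ be its label. Any other child, of type $l$ say, either comes later or comes earlier and has a subtree of height less than $h$. It therefore contributes a factor $1-t+tz_l(h)\le1-ty/\beta^l$. Hence
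\[
w_i(h+1)\le\sum_jw_j(h)\int_0^1\partial_jf_i(\one-ty\one/\beta)\,dt .
\]
If $w_j(h)\le c/\beta^j$ for all $j$, the right side is at most the integral of a derivative in $t$, and we get
\[
w_i(h+1)\le\frac cy\big(1-f_i(\one-y\one/\beta)\big)=\frac c{\beta^i}\Big(1-\frac{\Psi_{n,i}(y\one)}{ay}\Big).
\]
We have $w_j(h)\le\PR_j(\hgt(T)\ge h)$. By A.6 we may therefore start at $h=\lfloor\eps a/2\rfloor$ with a constant $c=c_\eps$ that does not depend on $y$. Iterating up to $\lceil\eps a\rceil$ and using Markov's inequality,
\[
\limsup_n\beta^i\,\PR_i\big(\tau_{\lceil\eps a\rceil}\le\eta\big)\le e^{\lambda\eta}\,c_\eps\exp\Big(-\frac\eps2\min_j\frac{\Psi_j(y\one)}y\Big).
\]
Let $\eta\downarrow0$, then $y\to\infty$, and apply Lemma \ref{lem:Phi}(a).
\end{proof}

Fix $\eps,\eta>0$ and put $h=\lceil\eps a\rceil$. Call a vertex $u$ \emph{steep} if $\tau_h(T_u)\le3\eta$.

\begin{lem}\label{lem:steep}
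For large $n$, if $T$ is finite and $\osc(H,\eta)>3\eps$, then $T$ or its mirror image has at least $h$ steep vertices.
\end{lem}

\begin{proof}
There are $1\le k<l\le p+1$ such that $|v_k|$ and $|v_l|$ differ by at least $2h$ and $t_{l-1}-t_{k-1}\le\eta+2/b_*\le2\eta$.

Suppose that $|v_l|\ge|v_k|+2h$. Let $u$ be one of the $h$ ancestors of $v_l$ at distance $h,\dots,2h-1$ from it. Then $|u|>|v_k|$, so $v_k\notin T_u$. Since $T_u$ is an interval of the depth-first order that contains $v_l$, the vertex $u$ comes after $v_k$. The exploration of $T_u$ reaches relative height $h$ at $v_l$ or earlier. So $u$ is steep.

Suppose that $|v_k|\ge|v_l|+2h$. Let $u$ be an ancestor of $v_k$ at distance $h,\dots,2h-1$ from it. As before, $T_u$ ends before $v_l$. A vertex of $T_u$ that precedes $v_k$ in the mirror image is either an ancestor of $v_k$ or one of $v_{k+1},\dots,v_{l-1}$. These vertices weigh at most $2h/b_*+2\eta\le3\eta$ in total. So $u$ is steep in the mirror image.
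\end{proof}

\begin{prop}\label{prop:tight}
For all $\eps,R>0$, \ $\displaystyle\lim_{\eta\downarrow0}\limsup_{n\to\infty}\nu_n^i\big(\sigma\le R,\ \osc(H,\eta)>3\eps\big)=0$.
\end{prop}

\begin{proof}
Call $u$ \emph{early} if the vertices up to and including $u$ in lexicographic order weigh at most $R$. There are at most $b^j(\sigma\wedge R)$ early vertices of type $j$. Given that $u$ is an early vertex of type $j$, the subtree $T_u$ has law $\PR_j$. The law of $T$ is invariant under mirroring. By Lemma \ref{lem:steep} and Markov's inequality, the quantity in the statement is at most
\[
\frac{2\beta^i}h\sum_jb^j\,\E_i[\sigma\wedge R]\,\PR_j(\tau_h\le3\eta)\le\frac2\eps\,\beta^i\,\E_i[\sigma\wedge R]\sum_j\beta^j\,\PR_j(\tau_h\le3\eta).
\]
The factor $\beta^i\,\E_i[\sigma\wedge R]$ is at most a constant times $\Phi_{n,i}(1)$, which is bounded. Lemma \ref{lem:key} finishes the proof.
\end{proof}

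\section{Convergence to the Multitype L\'evy Tree}\label{s:conv}

\subsection{The sampling functionals determine the measure}

\begin{lem}\label{lem:sep}
Let two measures on $\cE\setminus\{0\}$ integrate $1-e^{-\sigma}$. If they agree on $e^{-\lambda\sigma}I_{F,\bj}$ for all $\lambda>0$, $k\ge2$, $\bj\in[d]^k$ and non-negative $F\in C_c(\R_+^k)$, then they are equal.
\end{lem}

\begin{proof}
By linearity and dominated convergence, they agree for all bounded continuous $F$. Let $\mathfrak A$ be the linear span of the constants and of the functions $e^{-\lambda\sigma}I_{F,\bj}$ with $\lambda>0$, $k\ge1$ and $F$ bounded continuous. A product of two integrals over simplices is a sum of such integrals, so $\mathfrak A$ is an algebra of bounded continuous functions.

Summing over types shows that $\mathfrak A$ contains $\sigma e^{-\lambda\sigma}$ and $e^{-\sigma}\int t^kF(H(t))\,d\Lambda^j(t)$ for all $k\ge0$. These values determine $\sigma$ and the measures $F(H)\,d\Lambda^j$, hence $\omega$. So $\mathfrak A$ separates points. After multiplication by $\sigma^2e^{-\sigma}$, the two measures are finite and agree on $\mathfrak A$. An algebra of bounded continuous functions that separates the points of a Polish space separates probability measures \cite[Theorem 3.4.5]{EK86}, and the lemma follows.
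\end{proof}

\subsection{A many-to-few formula}
Fix $k\ge2$, $\bj\in[d]^k$ and a non-negative $F\in C_c(\R_+^k)$. Define
\[
I^\circ=\frac1{b^{j_1}\cdots b^{j_k}}\sum F\big(|u_1|/a,\dots,|u_k|/a\big).
\]
The sum is over vertices $u_1<\dots<u_k$ in depth-first order, of types $j_1,\dots,j_k$, none of which is an ancestor of another. If $\varpi_F$ is the modulus of continuity of $F$ for the supremum norm, then
\begin{equation}\label{eq:Io}
\big|I_{F,\bj}(\omega(T))-I^\circ\big|\le\sigma^k\,\varpi_F\big(\osc(H,1/b_*)\big)+C_F\,\sigma^{k-1}a/b_* .
\end{equation}
The first term accounts for replacing $H$ by the step function equal to $|v_l|/a$ on $[t_{l-1},t_l)$. The second bounds the tuples in which two vertices coincide or are ancestrally related, since a vertex contributing to $F$ has $O(a)$ ancestors.

The \emph{skeleton} of a tuple is the union of its ancestral lines. The \emph{side vertices} are the children of skeleton vertices that are not in the skeleton. Let $\gamma_n(\br,s)$ be $\beta^i$ times the $\PR_i$-expectation of the part of $I^\circ$ coming from tuples whose side vertices have type counts $\br$ and whose skeleton has type counts $s$. It vanishes unless $|s|\le C_Fa$. Independent trees grow from the side vertices. So for $q:\Z_+^d\to\R_+$, extended by $0$ to infinite counts,
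\begin{equation}\label{eq:m2f}
\beta^i\,\E_i\big[I^\circ q(S)\big]=\sum_{\br,s}\gamma_n(\br,s)\,\E_\br\big[q(s+S)\big].
\end{equation}

\begin{lem}\label{lem:skel}
Locally uniformly in $x\in(0,\infty)^d$, \ $\sum_{\br,s}\gamma_n(\br,s)(\one-x/\beta)^\br\to\cA^i_{F,\bj}(x)$.
\end{lem}

\begin{proof}
We sum over the skeleton, viewed as a typed plane tree. Consider a skeleton vertex of type $o$ whose skeleton children have types $c_1,\dots,c_p$ from left to right. Choosing these children and weighting the side children gives the factor $\frac1{p!}\partial_{c_1}\cdots\partial_{c_p}f_o(\one-x/\beta)$. Here $1/p!$ is the probability that the chosen children appear in the prescribed order.

Multiply this factor by $\beta^o/(\beta^{c_1}\cdots\beta^{c_p})$. Over the whole skeleton, these multipliers telescope to the prefactor $\beta^i$. At a leaf of type $o$, also include the factor $1/b^o$ from $I^\circ$. By \eqref{eq:Psin}, the resulting factors are
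\[
\frac{1+o(1)}a\quad(p=0),\qquad \delta_{oc_1}-\frac{\partial_{c_1}\Psi_{n,o}(x)}a\quad(p=1),\qquad\frac{(-1)^p}{a\,p!}\,\partial_{c_1}\cdots\partial_{c_p}\Psi_{n,o}(x)\quad(p\ge2).
\]
A skeleton is a shape in which each vertex $v$ is preceded by a chain of $n_v\ge0$ vertices with one child. Let $\iota_v$ be the type at the start of this chain and $o_v$ the type of $v$. Summing over the other types in the chain gives the entry $(\iota_v,o_v)$ of $(I-D\Psi_n(x)/a)^{n_v}$. Since $F$ has compact support, $\ell_v=n_v/a$ stays bounded. By Lemma \ref{lem:Psi}(b), the matrix equals $e^{-\ell_vD\Psi(x)}+o(1)$ uniformly.

There are finitely many shapes, and each vertex of the shape carries one factor $1/a$. So the sum over $(n_v)$ is a Riemann sum for \eqref{eq:A}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:Phi}, $\nu^i_n[1-e^{-\sigma}]$ is bounded. Hence the measures $\tilde\nu_n=\sigma^2e^{-\sigma}\nu^i_n$ have bounded mass, and their mass outside $\{\eta\le\sigma\le R\}$ is uniformly small for $\eta$ small and $R$ large. We have $H(0)=0$, and each $\Lambda^j$ is $1$-Lipschitz. So Proposition \ref{prop:tight} and the Arzel\`a-Ascoli theorem show that $(\tilde\nu_n)$ is tight. Any limit point has the form $\sigma^2e^{-\sigma}\bM$, where $\bM$ is a measure on $\cE\setminus\{0\}$ that integrates $1-e^{-\sigma}$.

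For $k\ge2$, the ratio $\sigma^ke^{-\lambda\sigma}/(1-e^{-\sigma})$ vanishes at $0$ and at $\infty$. Therefore $\nu_n^i[e^{-\lambda\sigma}I_{F,\bj}]\to\bM[e^{-\lambda\sigma}I_{F,\bj}]$ along the subsequence. By \eqref{eq:Io} and tightness, we may replace $I_{F,\bj}$ by $I^\circ$ on the left. By \eqref{eq:m2f},
\[
\beta^i\,\E_i[e^{-\lambda\sigma}I^\circ]=\sum_{\br,s}\gamma_n(\br,s)\,e^{-\lambda|s/b|}\big(\one-\Phi_n(\lambda)/\beta\big)^\br .
\]
Since $|s/b|=O(a/b_*)$, Lemmas \ref{lem:Phi}(b) and \ref{lem:skel} show that this tends to $\cA^i_{F,\bj}(\Phi(\lambda))$. Thus $\bM$ satisfies \eqref{eq:char}, and Lemma \ref{lem:sep} shows that it is unique. We call it $\bM^i$.

This proves the convergence for $g$ supported in a set $\{\eta\le\sigma\le R\}$. If $g$ only vanishes near $0$ and for large $\sigma$, it remains to control $\nu_n^i(\sigma\le\eta,\ \sup H>3\eps)$ for a fixed $\eps$. On this event $\osc(H,\eta)>3\eps$, so Proposition \ref{prop:tight} makes it uniformly small as $\eta\downarrow0$.

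Finally, $\beta^i\,\PR_i(R\le\sigma\le\infty)\le\Phi_{n,i}(1/R)/(1-e^{-1})$. In the (sub)critical case, Lemma \ref{lem:Phi}(c) makes the $\limsup$ of this bound small for large $R$. The same two bounds pass to $\bM^i$ by the portmanteau theorem, which completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:cond}}\label{ss:ghp}
We first check that convergence of paths implies GHP convergence. Let $\omega_n\to\omega$ in $\cE$. Pairing the points of $\mathcal T(\omega_n)$ and $\mathcal T(\omega)$ that are coded by the same time gives a correspondence of distortion at most $4\|H_n-H\|_\infty$. So the two trees embed in a common space in which the two quotient maps are uniformly close. Since $d\Lambda_n^j\to d\Lambda^j$ weakly, the image measures are close too. Hence $\mathcal T$ is continuous.

The graph distance between $v_k$ and $v_l$, $k\le l$, is within $2$ of $|v_k|+|v_l|-2\min_{k\le l'\le l}|v_{l'}|$. Pair $v_k$ with the times in $[t_{k-1},t_k]$. This matches the measures exactly, so the rescaled tree is within GHP distance $O(1/a+\osc(H,1/b_*))$ of $\mathcal T(\omega(T))$. The error vanishes along any tight sequence of paths.

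Part (a) now follows from Theorem \ref{thm:main} and the portmanteau theorem.

For (b), give the vertices of $\mon$ a new type $0$, with $b^0=b^i$. A vertex of type $0$ reproduces like one of type $i$, except that its children of type $i$ receive type $0$. This reducible system with $d+1$ types satisfies A.1 and A.6. It is (sub)critical, since the only new eigenvalue is $\mathsf m_{ii}\le0$. The original path is recovered by adding $\Lambda^0$ to $\Lambda^i$, and $\#\mon/b^i=\Lambda^0(\infty)$ is a continuous function of the new path.

Lemma \ref{lem:Phi}, applied to the single-type tree $\mon$, gives
\[
\beta^i\,\E_i\big[1-e^{-\lambda\#\mon/b^i}\big]\to\psi_i^{-1}(\lambda)=\bN^i[1-e^{-\lambda\zeta}].
\]
So on $(0,\infty)$ the law of $\Lambda^0(\infty)$ under $\bM^0$ is that of $\zeta$ under $\bN^i$. The set $\{\Lambda^0(\infty)\ge r\}$ therefore has null boundary. It has positive measure by the lower bound in \eqref{eq:two} below. Part (a) for the enlarged system gives (b). \qed

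\subsection{Proof of Theorem \ref{thm:cut}}
We repeat the proof of Theorem \ref{thm:main} for $T^{[\varrho]}$, with four changes.

\emph{Masses.} Put $U_n(k)=\cG^{\circ k}(0)\le\Phi_n(\lambda)$. As $\mathsf m$ is finite, $\Psi$ is locally Lipschitz on $\R_+^d$. By \eqref{eq:G}, $U_n(\lfloor at\rfloor)$ converges locally uniformly to the solution of
\[
U'=\lambda\one-\Psi(U),\qquad U(0)=0.
\]
This solution is non-decreasing and $U'(0)=\lambda\one$, so its coordinates are positive for $t>0$. By Gronwall's lemma, $U(\varrho)\to0$ as $\lambda\downarrow0$. This replaces Lemma \ref{lem:Phi}(c).

\emph{Tightness.} A steep vertex of $T^{[\varrho]}$ is steep in $T$. So the proof of Proposition \ref{prop:tight} applies, with early vertices defined by their weight in $T^{[\varrho]}$.

\emph{Skeletons.} Take $F$ with compact support in $[0,\varrho)^k$. In the proof of Lemma \ref{lem:skel}, the factor of a skeleton vertex of height $l$ is now evaluated at $x=U_n(\lfloor\varrho a\rfloor-l-1)$. These points stay in a compact subset of $(0,\infty)^d$. The matrix products along chains converge uniformly to the propagators of the linear equation with coefficient $-D\Psi(U(\varrho-t))$. So the Riemann sums converge again, and all limit points agree on $e^{-\lambda\sigma}I_{F,\bj}$ for such $F$.

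\emph{The top level.} Let $\sigma$ be the weight of $T^{[\varrho]}$, and $\sigma'$ the weight of $T^{[\varrho]}\setminus T^{[\varrho-\eps]}$. With $\lambda=1$,
\[
\beta^i\,\E_i[\sigma'e^{-\sigma}]\le U_{n,i}(\lfloor\varrho a\rfloor)-U_{n,i}(\lfloor(\varrho-\eps)a\rfloor)=O(\eps)+o(1).
\]
When $\osc(H,1/b_*)<\eps/2$, the time spent by $H$ above $\varrho-\eps/2$ is at most $\sigma'$. This time is lower semicontinuous on $\cE$. By Fatou's lemma, under any limit point we have $H(t)<\varrho$ for almost every $t$. Dominated convergence extends the agreement of the limit points to all $F$, and Lemma \ref{lem:sep} shows that they coincide. \qed

\section{The Height Assumption}\label{s:height}

\subsection{Proof of Theorem \ref{thm:nec}}
Fix $i$ and $r>0$, and write $\beta=\beta^i$ and $r_n=\lfloor rb^i\rfloor$. The process $\bX^{i,i}$ is spectrally positive with infinite variation. So each of the following has positive probability:
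\begin{enumerate}
\item it exceeds $2$ before reaching $-1/2$;
\item it stays above $-1/2$ up to time $r+1$;
\item it goes below $-2$ before time $r/2$.
\end{enumerate}
By A.1, the corresponding events for the rescaled walk have probabilities bounded away from $0$.

Explore $\mon$ depth-first. The number of vertices that are discovered but unexplored evolves as $1+X^{i,i}$. Let $D$ be the event that this number becomes at least $\lceil\beta\rceil$. By (1), among $\lceil\beta\rceil$ independent copies of $\mon$, one satisfies $D$ with probability bounded below. So $\PR_i(D)\ge c/\beta$ for some $c>0$.

Given $D$, there are $\lceil\beta\rceil$ unexplored vertices that root independent copies of $T$. By (2), after decreasing $c$, their single-type components contain at least $r_n$ vertices in total with probability at least $c$. By (3), $\big(1-\PR_i(\#\mon\ge r_n)\big)^{\lceil\beta\rceil}$ is bounded away from $0$. Hence
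\begin{equation}\label{eq:two}
c^2/\beta\le\PR_i(\#\mon\ge r_n)\le C/\beta .
\end{equation}

Suppose that A.6 fails for the type $i$. Then $\beta\,\PR_i(\hgt(T)\ge\delta a)\to\infty$ along a subsequence, for some $\delta>0$. Fix $K$. Given $D$, with probability tending to one, at least $K$ of the $\lceil\beta\rceil$ copies have height at least $\delta a$. Their highest points are $2\delta$-separated in the rescaled tree. Given $\#\mon\ge r_n$, such points therefore exist with probability at least $c^2/(2C)$, for large $n$ in the subsequence. This bound does not depend on $K$, so the conditioned trees are not tight. \qed

\subsection{Proof of Theorem \ref{thm:crit}(a)}
Clearly A.6 implies A.5 and A.7. Assume A.5 and A.7. Put $\kappa=1+2dC_0/a$ and $\phi_0(y)=y/2$. Each map $\phi$ among $\phi_0$ and the $\phi_{ij}$ is non-decreasing and satisfies
\[
\phi(cy)\le c\,\phi(y)\quad(c\ge1),\qquad\phi(y)\le\kappa y\quad(y\ge1).
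\]

\begin{lem}\label{lem:del}
Let $\phi_{(1)},\dots,\phi_{(K)}$ be such maps. Let $y_0\in[1,\infty]$, and suppose that $y_k\le\kappa\max(1,\phi_{(k)}(y_{k-1}))$ for $1\le k\le K$. Delete any of the maps, and let $z$ be the result of applying the remaining ones to $y_0$, in order. Then $y_K\le\kappa^{2K}\max(1,z)$.
\end{lem}

\begin{proof}
We use induction. Suppose that $y_{k-1}\le\kappa^{2k-2}\max(1,z')$. Then $\phi_{(k)}(y_{k-1})$ is at most $\kappa^{2k-1}\max(1,z')$, and also at most $\kappa^{2k-2}\max(\kappa,\phi_{(k)}(z'))$. Use the first bound if $\phi_{(k)}$ is deleted, and the second if it is kept.
\end{proof}

Let $u_i(k)=\beta^i\,\PR_i(\hgt(T)\ge k)$ and $M(k)=\max(1,\max_iu_i(k))$. Fix $\delta>0$, and put $L=\lceil\delta a\rceil$ and $K=(d+1)L$. Note that $\kappa^{O(L)}$ is bounded. We first bring $M$ down to $O(d^K)$, and then to $O(1)$.

\emph{Step 1.} Consider a composition of $K$ maps as in \eqref{eq:line}. Either some $\phi_{jj}$ occurs at least $L$ times, or off-diagonal maps occur at least $L$ times. In the first case, keep only $\phi_{jj}$. By \eqref{eq:line}, the result is at most $\beta^j\,\PR_j(\hgt(\mon)\ge L)$. In the second case, keep only the off-diagonal maps. They describe a line of descent that changes type at every step, so the result is at most $\max_j\beta^j\,\PR_j(\hgt(\alt)\ge L)$.

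By A.5, A.7 and Lemma \ref{lem:del}, the original composition is at most a constant $C_\delta$. A union bound over the sequences of types gives $M(K)\le C_\delta d^K$.

\emph{Step 2.} By \eqref{eq:phi} and \eqref{eq:union},
\[
u_i(k+1)\le\phi_{ii}(M(k))+dC_0M(k)/a\le\kappa\max\big(\phi_{ii}(M(k)),\,M(k)/2\big).
\]
So for each $k$ we have $M(k+1)\le\kappa\max(1,\phi(M(k)))$ for one of the $d+1$ maps $\phi_0,\phi_{11},\dots,\phi_{dd}$. Run $K'=(d+1)dK$ such steps, starting from $M(K)$. One map is used at least $dK$ times, and we keep only that map. If it is some $\phi_{jj}$, the result is bounded by A.5. If it is $\phi_0$, the result is at most $2^{-dK}C_\delta d^K\le C_\delta$. By Lemma \ref{lem:del}, $M(K+K')$ is bounded.

The number $K+K'$ is $\lceil\delta a\rceil$ times a constant that depends only on $d$. Since $\delta$ is arbitrary, A.6 holds. \qed

\subsection{Proof of Theorem \ref{thm:crit}(b) and (c)}
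Let $M'(k)=\max_i\beta^i\,\PR_i(\hgt(\alt)\ge k)$. By \eqref{eq:phi} and a union bound, $M'(k+1)\le(dC_0/a)\max(1,M'(k))$. Hence
\[
M'(k)\le\max\big(1,\,(dC_0/a)^k\max_j\beta^j\big).
\]
For $k=\lceil\delta a\rceil$, this is bounded under the hypothesis of (b).

For (c), take $d=2$, $a=n$, $L=n^{\lceil cn\rceil}$ and $b^1=b^2=n^2L$, so that $\beta^i=nL$. A vertex has $L$ children of its own type with probability $(1-1/n)/L$, and none otherwise. Independently, it has one child of the other type with probability $1/n$, and none otherwise. The rows of the mean matrix sum to one, so the law is critical.

By the central limit theorem for binomial variables, A.1 holds with $\bX^{i,i}(t)=W^i(t)-t$, for a Brownian motion $W^i$, and $\bX^{i,j}(t)=t$ for $j\ne i$. This limit satisfies A.2--A.4 of \cite{AC25}.

The non-leaf vertices of $\mon$ form a branching process whose offspring law is dominated by Binomial$(L,1/L)$. Since $1-(1-q/L)^L\le q-q^2/12$ on $[0,1]$, such a process survives $k$ generations with probability at most $12/k$. The root is a non-leaf with probability at most $1/L$. So $\beta^i\,\PR_i(\hgt(\mon)\ge k+1)\le12n/k$, and A.5 holds.

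On the other hand, $\beta^i\,\PR_i(\hgt(\alt)\ge\lceil cn\rceil)=nL\,n^{-\lceil cn\rceil}=n$. So A.6 fails for both types. By the proof of Theorem \ref{thm:nec}, the conditioned trees are not tight. \qed

\section{Conditioning on the Number of Vertices of Each Type}\label{s:exact}

We assume A.1, A.6 and A.8, and write $B=\prod_jb^j$ and $\Pi=\prod_j\beta^j$.

\subsection{Local estimates}
Let $G_i(z)=\E_i[z^S;T\text{ finite}]$, so that $G_i=z_if_i(G)$ and $[z^N]G^\br=\PR_\br(S=N)$. Put $J_{kl}=z_k\partial_lf_k(G)$ and $W=(I-J)^{-1}$. Summing over the ancestral line of $u$ gives, for any set $A$ of trees,
\begin{equation}\label{eq:W}
\E_i\Big[z^S\sum_{u\text{ of type }j}1_{\{T_u\in A\}};\ T\text{ finite}\Big]=W_{ij}(z)\,\E_j[z^S;\ T\in A,\ T\text{ finite}].
\end{equation}

For $N\ge\one$, put $\Sigma=\sum_kX^k(N_k)$ and $\XX=(-X^{k,l}(N_k))_{k,l}$. We claim that
\begin{align}
[z^N]G^\br&=\frac1{N_1\cdots N_d}\,\E\big[\det\XX;\ \Sigma=-\br\big],\label{eq:CL}\\
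[z^N]G^\br W_{ij}&=\frac{N_j}{N_1\cdots N_d}\,\E\big[(\adj\XX)_{ij};\ \Sigma=-\br-e_i+e_j\big].\label{eq:CL2}
\end{align}
The first identity is a form of the formula of Chaumont and Liu \cite{CL16}. Both sides of each identity are polynomials in finitely many offspring probabilities, so we may assume that all $f_k(0)>0$. Good's formula \cite{Goo60,Ges87} states that, for any power series $q$,
\[
[z^N]\frac{q(G)}{\det(I-J)}=[w^N]\,q(w)\prod_kf_k(w)^{N_k}.
\]
Let $Q_{kl}(w)=w_l\partial_lf_k(w)/f_k(w)$. Then $J_{kl}=G_kQ_{kl}(G)/G_l$. Apply Good's formula with $q=w^\br\det(I-Q)$ and with $q=w^{\br+e_i-e_j}\adj(I-Q)_{ij}$. We have
\[
(\delta_{kl}-Q_{kl})f_k^{N_k}=N_k^{-1}\,\E\big[-X^{k,l}(N_k)\,w^{X^k(N_k)+N_ke_k}\big].
\]
The determinant is multilinear in the rows, and $\adj(\cdot)_{ij}$ is multilinear in the rows other than $j$. The walks are independent, so \eqref{eq:CL} and \eqref{eq:CL2} follow.

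\begin{lem}\label{lem:local}
Uniformly over $\br\in\Z_+^d$ and over $N$ with $N/b$ in a compact subset of $(0,\infty)^d$,
\[
B\,\PR_\br(S=N)\le Ce^{-|\br/\beta|},\qquad[z^N]G^\br W_{ij}\le\frac{C\,b^j}{\beta^iB}.
\]
If $\br/\beta\to y\in\R_+^d$ and $N/b\to m\in(0,\infty)^d$, then $B\,\PR_\br(S=N)$ has a limit $\rho(y,m)$ that depends only on $\Psi$, $y$ and $m$.
\end{lem}

\begin{proof}
By A.8 and convolution, if each walk $X^k$ runs for at least $tb^k$ steps, then all point probabilities of the sum are at most $C_t/\Pi$.

Let $V=1+\max_lX^{l,l}(N_l)^-/\beta^l$. Cut each walk into two halves, and define $V'$ and $V''$ in the same way from the halves. Then $e^{\kappa V}\le e^{2\kappa V'}+e^{2\kappa V''}$. For each of the two terms, condition on the corresponding halves and bound the point probability of the others. By Lemma \ref{lem:Psi}(a),
\begin{equation}\label{eq:V}
\sup_{y\in\Z^d}\Pi\,\E\big[e^{\kappa V};\ \Sigma=y\big]\le C_\kappa\qquad\text{for every }\kappa>0.
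\end{equation}

On the events in \eqref{eq:CL} and \eqref{eq:CL2}, we have $r_l+\sum_{k\ne l}X^{k,l}(N_k)\le1-X^{l,l}(N_l)$, and all terms on the left are non-negative. So $r_l$ and all entries of column $l$ of $\XX$ are at most $\beta^lV$ in absolute value. It follows that
\[
|\det\XX|\le d!\,V^d\,\Pi,\qquad|(\adj\XX)_{ij}|\le d!\,V^d\,\Pi/\beta^i,\qquad|\br/\beta|\le dV .
\]
Together with \eqref{eq:V}, this proves both bounds.

Let $\overline\XX$ be $\XX$ with column $l$ divided by $\beta^l$. By \eqref{eq:CL} and \eqref{eq:V}, the last claim follows if $\Pi\,\E[g(\overline\XX);\Sigma=-\br]$ converges for every bounded uniformly continuous $g$. Take $t<\min_km_k/2$. Write $\overline\XX=\overline\XX'+\overline\XX''$ and $\Sigma=\Sigma'+\Sigma''$, where the second terms come from the last $\lfloor tb^k\rfloor$ steps of each walk.

Condition on these last steps and use the point bound for $\Sigma'$. This shows that replacing $g(\overline\XX)$ by $g(\overline\XX')$ costs at most $C\,\E[\varpi_g(\|\overline\XX''\|)]$, with $C$ independent of $t$. The $\limsup$ in $n$ of this error vanishes as $t\downarrow0$. By A.8,
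\[
\Pi\,\E\big[g(\overline\XX');\Sigma=-\br\big]=\E\big[g(\overline\XX')\,p_t(-\br/\beta-\Sigma'/\beta)\big]+o(1).
\]
By A.1, the right side has a limit that depends only on $\Psi$, $g$, $y$, $m$ and $t$. Letting $t\downarrow0$ finishes the proof.
\end{proof}

\subsection{Convergence}
Let $\bM_n=B\beta^i\,\PR_i(\omega(T)\in\cdot\,,\ S=N)$, where $N/b\to m$. By \eqref{eq:W}, $N_j\,\PR_i(S=N)=[z^N]W_{ij}G_j$. So Lemma \ref{lem:local} shows that the masses of the $\bM_n$ are bounded.

\emph{Tightness.} Fix $\eps>0$ and $\eta<\min_jm_j/6$, and let $h=\lceil\eps a\rceil$. In a tree with $\tau_h\le3\eta$, let $s$ be the type counts of the vertices that precede the first vertex of height $h$. Let $\br$ be the type counts of their children that are not among them. Independent trees grow from these children, and $|s/b|\le3\eta$. By \eqref{eq:W} and Lemma \ref{lem:local},
\[
\E_i\big[\#\{\text{steep vertices of type }j\};\ S=N\big]=\E_j\big[[z^{N-s}]G^\br W_{ij};\ \tau_h\le3\eta\big]\le\frac{C\,b^j}{\beta^iB}\,\PR_j(\tau_h\le3\eta).
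\]
Mirroring preserves $S$. So Lemma \ref{lem:steep} gives
\[
\bM_n\big(\osc(H,\eta)>3\eps\big)\le\frac{2C}\eps\sum_j\beta^j\,\PR_j(\tau_h\le3\eta).
\]
Since $\sigma=|N/b|$ is bounded, Lemma \ref{lem:key} shows that $(\bM_n)$ is tight.

\emph{Identification.} By \eqref{eq:Io} and \eqref{eq:m2f},
\[
\bM_n[I_{F,\bj}]=\sum_{\br,s}\gamma_n(\br,s)\,B\,\PR_\br(S=N-s)+o(1),
\]
and $|s/b|\to0$ uniformly in the sum. Let $\bar\gamma_n$ be the image of $\gamma_n$ under $(\br,s)\mapsto\br/\beta$. By Lemma \ref{lem:skel}, its Laplace transform converges to $\cA^i_{F,\bj}$ on $(0,\infty)^d$. Hence $e^{-|y|/2}\bar\gamma_n(dy)$ converges weakly to a finite measure, which we write as $e^{-|y|/2}\bar\gamma(dy)$. By Lemma \ref{lem:local},
\[
\bM_n[I_{F,\bj}]\to\int\rho(y,m)\,\bar\gamma(dy).
\]
Every limit point of $(\bM_n)$ is carried by $\{\sigma=|m|\}$. So Lemma \ref{lem:sep} shows that $\bM_n$ converges to a measure $\bM^{i,m}$ determined by $\Psi$, $i$ and $m$.

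This holds for every sequence with $N/b\to m$. For each bounded continuous $g$, the convergence of $\bM_n[g]$ is therefore locally uniform in $m$, and the limit is continuous in $m$. If $g$ vanishes unless $\Lambda(\infty)$ lies in a compact subset of $(0,\infty)^d$, then $\nu_n^i[g]=B^{-1}\sum_N\bM_n[g]$ is a Riemann sum. This gives the disintegration of $\bM^i$.

\subsection{Positivity}
We first show that $p_t>0$ everywhere. We claim that the support of $\bX^k(t)$ contains a line parallel to $e_k$. This is clear if $\bX^k$ has a Gaussian part, since that part lies along $e_k$.

Otherwise, let $\pi$ be the L\'evy measure of $\bX^k$. Then $\int_{|x|\le1}x_k\,\pi(dx)=\infty$ by Lemma \ref{lem:Phi}(a), while $\int_{|x|\le1}x_l\,\pi(dx)<\infty$ for $l\ne k$. So $\operatorname{supp}\pi$ contains points that tend to $0$ with directions tending to $e_k$. The support of $\bX^k(t)$ is closed and stable under adding points of $\operatorname{supp}\pi$. Hence it is stable under adding $\R_+e_k$.

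With positive probability, $\bX^k$ has no jump larger than $\delta$ before time $t$. Condition on this event and let $\delta\downarrow0$. In probability, the $k$th coordinate tends to $-\infty$ because of the compensation, and the others tend to their drifts. Together with the stability under adding $\R_+e_k$, this proves the claim.

It follows that $\sum_k\bX^k(t)$ has full support. So $\{p_t>0\}$ is open and dense, and $p_{2t}=p_t*p_t$ is positive everywhere.

Now take $\br=e_i$ in \eqref{eq:CL}. On $\{\Sigma=-e_i\}$, the matrix-tree theorem gives
\[
\det\XX=\sum_{\mathfrak a}\prod_{(k\to l)\in\mathfrak a}X^{k,l}(N_k),
\]
where $\mathfrak a$ ranges over the spanning trees of $[d]$ directed away from $i$. By accessibility, there is an $\mathfrak a$ with $\bX^{k,l}\not\equiv0$ on all of its edges. Keep only this term, and fix $t<\min_km_k$. The walks $X^{k,l}$ with $k\ne l$ are non-decreasing, so we may omit their last $\lfloor tb^k\rfloor$ steps from the product. Applying A.8 to these steps, and then A.1, we obtain
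\[
\bM^{i,m}(\cE)\ge\frac1{m_1\cdots m_d}\,\E\Big[\min\Big(1,\prod_{(k\to l)\in\mathfrak a}\bX^{k,l}(m_k-t)\Big)\,p_t\Big(-\sum_k\bX^k(m_k-t)\Big)\Big].
\]
The subordinators in the product increase independently on disjoint time intervals, so the product is positive with positive probability. Hence $\bM^{i,m}(\cE)>0$. Dividing by the total mass gives convergence of the conditioned paths, and Section \ref{ss:ghp} gives GHP convergence. This completes the proof of Theorem \ref{thm:exact}. \qed

\end{document}
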